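\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\wT}{\widetilde T}
\newcommand{\ba}{\bar\alpha}
\newcommand{\ch}{{\rm ch}}

\begin{document}

\title[The Hodge-BGW correspondence for all Calabi--Yau weights]{The Hodge-BGW correspondence for all Calabi--Yau weights and all Gelfand--Dickey hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

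\begin{abstract}
We extend the Hodge-BGW correspondence of Yang and Zhang from the class $\Lambda(-1)^2\Lambda(1/2)$ to all cubic Hodge classes satisfying the Calabi--Yau condition, and to their analogues on moduli spaces of higher spin curves. On the BGW side this covers the generalized Br\'ezin--Gross--Witten tau-function of every Gelfand--Dickey hierarchy, with all of its parameters. We deduce an ELSV-like formula, and show that the Calabi--Yau condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The Hodge-BGW correspondence of Yang and Zhang~\cite{YZ} identifies the partition function of one particular cubic Hodge class with the generalized Br\'ezin--Gross--Witten (BGW) tau-function of the KdV hierarchy. In this paper we prove an equally explicit correspondence for every Calabi--Yau cubic Hodge class, and for the generalized BGW tau-function of every Gelfand--Dickey (GD) hierarchy.

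Fix an integer $N\geq1$ and $a,b\in\CC^*$ such that $r:=a+Nb\neq0$. Indices $\alpha,\beta$ are residues modulo~$N$, represented by $0,\dots,N-1$, and $\ba$ is the representative of~$-\alpha$. All congruences are modulo~$N$.

Let $\M^{1/N}_{g;\alpha_1,\dots,\alpha_n}$ be the moduli space of stable $n$-pointed curves of genus~$g$ with an $N$th root~$\mathcal L$ of $\omega_{\log}(-\sum\alpha_ip_i)$, see~\cite{Ch,JPPZ}. It is empty unless $\sum\alpha_i\equiv 2g-2+n$, in which case it has degree $N^{2g-1}$ over~$\M_{g,n}$. Let $\pi$ be its universal curve and $\mathbb E$ the Hodge bundle. Write $c(E;u)=\sum_j c_j(E)u^j$ and $\Lambda(u)=c(\mathbb E;u)$. We study the {\it cubic spin Hodge class}
\beq\label{Omega}
\Omega:=c\Bigl(-R\pi_*\mathcal L;\frac Na\Bigr)\,c\Bigl(R\pi_*\mathcal L;\frac Nr\Bigr)\,\Lambda\Bigl(-\frac1b\Bigr)
\eeq
and its free energy
\beq
\cH(\bt;\e):=\sum_{2g-2+n>0}\frac{\e^{2g-2}N^{1-g}}{n!}\sum_{\alpha_1,\dots,\alpha_n}\int_{\M^{1/N}_{g;\alpha_1,\dots,\alpha_n}}\Omega\,\prod_{p=1}^n t^{\alpha_p}(\psi_p),\qquad t^\alpha(\psi)=\sum_{i\geq0}t^\alpha_i\psi^i .
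\eeq
For $N=1$ the moduli space is $\M_{g,n}$ and
\[
\Omega=\Lambda\Bigl(-\frac1a\Bigr)\Lambda\Bigl(-\frac1b\Bigr)\Lambda\Bigl(\frac1{a+b}\Bigr).
\]
This is the general class $\Lambda(u_1)\Lambda(u_2)\Lambda(u_3)$ whose weights are non-zero and obey the Calabi--Yau condition $u_1u_2+u_2u_3+u_3u_1=0$.

We turn to the BGW side. Call a KP tau-function $\tau(\bs)$, $\bs=(s_1,s_2,\dots)$, {\it self-similar} if
\beq\label{sim}
\sum_{k\geq1}k\,(s_k-\delta_{k,1})\frac{\p\tau}{\p s_k}=\Delta\,\tau
\eeq
for some $\Delta$ independent of~$\bs$. For an integer $r\geq2$, the {\it generalized BGW tau-function} of the $r$th GD hierarchy~\cite{YZh} is the self-similar tau-function whose Lax operator at $s_2=s_3=\dots=0$ is
\beq\label{Lini}
\p_{s_1}^r+\sum_{i=1}^{r-1}\frac{d_i}{(1-s_1)^{i+1}}\,\p_{s_1}^{r-1-i}.
\eeq
Here $d_1,\dots,d_{r-1}$ are free parameters, and the tau-function is unique up to a constant factor. The case $r=2$ goes back to~\cite{MMS,A}; see also~\cite{AD}.

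We need a version in which $r$ may be complex. Put
\[
m_0=a,\qquad m_1=\dots=m_N=b,\qquad \gamma_\theta(u):=\exp\sum_{d\geq1}\frac{(-1)^{d-1}B_{d+1}(\theta)}{d(d+1)}\,u^d,
\]
where $B_d(\theta)$ are the Bernoulli polynomials. Thus $\sum m_j=r$, and Stirling's formula reads $\Gamma(s+\theta)\sim\sqrt{2\pi}\,s^{s+\theta-1/2}e^{-s}\gamma_\theta(1/s)$. For $\nu=(\nu_0,\dots,\nu_N)$ and $|\nu|=\sum\nu_j$, define polynomials $\phi_n(\nu)$ by
\beq\label{phi}
\prod_{j=0}^N\gamma_{\nu_j+\frac12}\Bigl(\frac{ru}{m_j}\Bigr)=\sum_{n\geq0}\phi_n(\nu)\,u^n\,\gamma_{|\nu|+\frac12-n}(u),\qquad \phi(\nu;y):=\sum_{n\geq0}\phi_n(\nu)\,y^{-n}.
\eeq
For $N=a=b=1$ this is the asymptotic series of the Bessel function $K_{\nu_1-\nu_0}$. Write $[y^{-1}]=(y^{-k}/k)_{k\geq1}$, and let $\tau(\nu;\bs)\in\CC[\nu][[\bs]]$ be the KP tau-function given by
\beq\label{tau}
\tau\Bigl(\nu;-\sum_{p=1}^M[y_p^{-1}]\Bigr)=\frac{\det\bigl((y_p-y_p\p_{y_p})^{q-1}\phi(\nu;y_p)\bigr)_{p,q=1}^M}{\det\bigl(y_p^{q-1}\bigr)_{p,q=1}^M},\qquad M\geq1 .
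\eeq

Let $z_0=0$ and let $z_1,\dots,z_N$ be the roots of $z^N=r/a$. We use variables $x=(x_0,\dots,x_N)$ near the point $x_j^*=-m_jz_j$, times $\bT=(T_1,T_2,\dots)$, and $\wT_k=T_k-\delta_{k,1}$. The {\it generalized BGW free energy} is
\beq\label{F}
\F(x,\bT;\hbar):=B(x,\hbar)+\log\tau\bigl(x/\hbar;\,T_1,\hbar T_2,\hbar^2T_3,\dots\bigr),
\eeq
where, with $S(u)=\sinh(u/2)/(u/2)$,
\beq\label{B}
B(x,\hbar):=-\sum_{0\leq i<j\leq N}\frac{m_im_j}{\hbar^2\,S(\hbar\p_u/m_i)\,S(\hbar\p_u/m_j)}\Bigl(\frac{u^2}2\log\frac u{z_j-z_i}-\frac34u^2\Bigr)\bigg|_{u=\frac{x_i}{m_i}-\frac{x_j}{m_j}} .
\eeq
Finally, set
\[
X^\alpha:=\frac a{Nb}\sum_{j=1}^Nz_j^{\ba}x_j-\delta_{\alpha,0}\,x_0,\qquad
C_k:=\frac{k\,r^k}{a^\ell\,\ell!}\prod_{j=1}^{\ell}(jr-kb),\quad \ell=\Bigl\lfloor\frac{k-1}N\Bigr\rfloor .
\]

\begin{theorem}[Main Theorem]\label{main}
For all $N\geq1$ and all $a,b\in\CC^*$ with $r=a+Nb\neq0$, we have
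\beq\label{mainid}
\frac{A(x,\bT)}{\hbar^2}+\cH\bigl(\bt(x,\bT);\e\bigr)=\F(x,\bT;\hbar),\qquad \e^2=\frac{ar}{Nb}\,\hbar^2,
\eeq
in $\CC[[x-x^*]]((\hbar))[[\bT]]$, where
\begin{align}
t^\alpha_i(x,\bT)&=\delta_{i,0}X^\alpha+\delta_{i,1}\delta_{\alpha\equiv1}-\sum_{k\equiv\alpha}\Bigl(-\frac kr\Bigr)^iC_k\wT_k,\label{t}\\
A(x,\bT)&=\frac{Nb}a\biggl(\sum_{k\geq1}\frac{C_k}k\,X^{-k}\,\wT_k-\frac12\sum_{k+l\equiv0}\frac{C_kC_l}{k+l}\,\wT_k\wT_l\biggr).\label{A}
\end{align}
\end{theorem}

\noindent Here $X^{-k}$ means $X^\alpha$ with $\alpha\equiv-k$. The main theorem of~\cite{YZ} is the case $N=a=b=1$. The variables of that paper are $x^{\rm YZ}=x_1-x_0$, $(\hbar^{\rm YZ})^2=-\hbar^2/2$ and $T^{\rm YZ}_{2n+1}=(-2)^n(2n+1)!!\,T_{2n+1}$.

To describe the GD case, put
\[
\vartheta_j:=\frac r{m_j}\Bigl(\nu_j+\frac12\Bigr)-|\nu|-\frac12 .
\]

\begin{cor}\label{GD}
If $a,b$ are positive integers, then $\tau(\nu;\bs)$ is the generalized BGW tau-function of the $r$th GD hierarchy with initial Lax operator
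\beq\label{L}
(1-s_1)^{-r}\prod_{j=0}^N\prod_{l=0}^{m_j-1}\Bigl((1-s_1)\p_{s_1}+\vartheta_j+\frac{rl}{m_j}\Bigr).
\eeq
In particular:
\begin{itemize}
\item[(i)] $(N=1)$ Every Calabi--Yau cubic Hodge class with non-zero rational weights corresponds, after a common rescaling of the weights, to a generalized BGW tau-function of the $(a+b)$th GD hierarchy.
\item[(ii)] $(a=b=1,\ N=r-1)$ For every $r\geq2$, the full $(r-1)$-parameter generalized BGW tau-function corresponds to a cubic Hodge class on the moduli spaces of $(r-1)$-spin curves.
\end{itemize}
\end{cor}

Our first application is an ELSV-like formula. For $n\geq1$, by~\eqref{F} and~\eqref{mainid},
\[
\frac{\p^n\F}{\p T_{k_1}\cdots\p T_{k_n}}\bigg|_{\bT={\bf 0}}=\sum_{g\geq0}\hbar^{2g-2}P_g(k_1,\dots,k_n;x),
\]
where $P_g$ is a homogeneous polynomial in~$x$ of degree $d=\sum_p(k_p-1)+2-2g$, and is zero if $d<0$. Write $\mathcal K=\exp\sum_{j\geq1}(-1)^{j-1}\kappa_j/(jr^j)$.

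\begin{prop}\label{elsv}
For $g\geq0$, $n\geq1$ and $d\geq0$,
\beq\label{elsv1}
P_g=\Bigl(\frac{ar}{N^2b}\Bigr)^{g-1}\frac{(-1)^n\prod_pC_{k_p}}{d!}\sum_{\beta_1,\dots,\beta_d}X^{\beta_1}\cdots X^{\beta_d}\int_{\M^{1/N}_{g;k_1,\dots,k_n,\beta_1,\dots,\beta_d}}\frac{\Omega\,\mathcal K}{\prod_{p=1}^n(1+k_p\psi_p/r)} .
\eeq
For $g\geq2$,
\beq\label{elsv2}
\Bigl(\frac{ar}{N^2b}\Bigr)^{g-1}\int_{\M_g^{1/N}}\Omega\,\mathcal K=(2g-3)!\sum_{i<j}\frac{m_im_j}{(z_j-z_i)^{2g-2}}\;[u^{2g}]\frac1{S(u/m_i)S(u/m_j)} .
\eeq
\end{prop}

We also show that on $\M_{g,n}$ the range of the Main Theorem cannot be enlarged, apart from a limiting case. Let $\Omega'=\exp\sum_{j\geq1}\theta_j\,\ch_{2j-1}(\mathbb E)$, $\theta_j\in\CC$, be an arbitrary Hodge class, with free energy~$\cH'$. We say that $\Omega'$ {\it admits a BGW correspondence} if there are $r,K\in\CC^*$, numbers $C_1=r,C_2,C_3,\dots$ and a series $A\in\CC[[\bT]]$ of degree at most two with the following property. For
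\[
t_i(\bT)=-r\,\delta_{i,0}+\delta_{i,1}-\sum_{k\geq1}(-k/r)^iC_k\wT_k,\qquad \e^2=r\hbar^2/K,
\]
the series $A/\hbar^2+\cH'(\bt(\bT);\e)$ is, up to a term independent of~$\bT$, the logarithm of a self-similar KP tau-function in $s_k=\hbar^{k-1}T_k$. This is the shape of~\eqref{mainid} at $x=x^*$, with all constants left free.

\begin{theorem}\label{conv}
The class $\Omega'$ admits a BGW correspondence if and only if $\Omega'=\Lambda(u_1)\Lambda(u_2)\Lambda(u_3)$ with $u_1u_2+u_2u_3+u_3u_1=0$ and $u_3\neq0$.
\end{theorem}

Let us place these results among earlier ones. The KdV case of the correspondence was revisited in~\cite{YZa,XY}; see also~\cite{A3}. For general Calabi--Yau weights, KP integrability of cubic Hodge integrals is due to Alexandrov~\cite{A1}, with another proof by Kramer~\cite{Kr}, and GD reductions at integer framing appear in~\cite{NT}. For $r\geq3$, an intersection-theoretic meaning of the generalized BGW tau-function at one value of the parameters was found in~\cite{BCGS}. Expressions of the shape~\eqref{B} occur as free energies of topological recursion in~\cite{BCU,Ho}.

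The proof in~\cite{YZ} rests on Virasoro constraints, which do not suffice for higher GD hierarchies. We use instead a Fay identity for~$\cH$ (Proposition~\ref{fay}). For $N=1$ it is a form of the theorem of~\cite{A1}. In general it is an instance of the KP integrability of topological recursion in genus zero, due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS1}; we include a direct proof, in the spirit of~\cite{ABDKS2}. The main point is to evaluate this identity at the points~$z_j$. Combined with the string equation, it then gives difference equations in~$x$ which determine both $\phi$ and~$B$.

Section~\ref{s2} collects what we need about the two sides. Theorem~\ref{main} and Corollary~\ref{GD} are proved in Section~\ref{s3}, Proposition~\ref{elsv} in Section~\ref{s4}, and Theorem~\ref{conv} in Appendix~\ref{app}.

\section{Review on spin Hodge integrals and self-similar tau-functions}\label{s2}

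\subsection{Cubic spin Hodge integrals}
Put
\[
\rho_\alpha(\psi):=\frac{\gamma_{\alpha/N}(N\psi/a)\,\gamma_0(\psi/b)}{\gamma_{\alpha/N}(N\psi/r)},\qquad
E_\alpha(\psi,\psi'):=\frac{1-\rho_\alpha(\psi)\rho_{\ba}(\psi')}{\psi+\psi'},\qquad \log\rho_1=:\sum_{d\geq1}\varrho_d\psi^d .
\]
Since $\gamma_1=\gamma_0$ and $\gamma_\theta(u)\gamma_{1-\theta}(-u)=1$, each $E_\alpha$ is a power series.

The Chern characters of $R\pi_*\mathcal L$ and of~$\mathbb E$ are given by the formulas of Chiodo~\cite{Ch} and Mumford~\cite{Mum}. Exponentiating them as in~\cite[Corollary~4]{JPPZ}, the leg factors of the three classes in~\eqref{Omega} multiply to~$\rho_\alpha$, and the push-forward of $N^{1-g}\Omega$ to $\M_{g,n}$ is
\beq\label{graph}
\sum_{\Gamma,\,\alpha(\cdot)}\frac1{|{\rm Aut}\,\Gamma|}\,\iota_{\Gamma*}\biggl[\prod_{v}N^{g_v}e^{-\sum_d\varrho_d\kappa_d(v)}\prod_{p=1}^n\rho_{\alpha_p}(\psi_p)\prod_{(h,h')}E_{\alpha(h)}(\psi_h,\psi_{h'})\biggr].
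\eeq
The sum is over stable graphs~$\Gamma$ and over residues $\alpha(h)$ attached to their half-edges. These residues equal $\alpha_p$ on the legs, add up to~$0$ on each edge $(h,h')$, and add up to $2g_v-2+n_v$ at each vertex~$v$.

Formula~\eqref{graph} is the unit-preserving $R$-matrix action on a topological field theory with unit $\alpha\equiv1$. Hence adding a marked point of type~$1$ pulls the class back~\cite[Section~2]{PPZ}. With $\tilde t^\alpha_i=t^\alpha_i-\delta_{i,1}\delta_{\alpha\equiv1}$, this gives the string and dilaton equations
\beq\label{sd}
\sum_{\alpha,i}\tilde t^\alpha_{i+1}\frac{\p\cH}{\p t^\alpha_i}+\frac1{2\e^2}\sum_\alpha t_0^\alpha t_0^{\ba}\in\CC,\qquad
\sum_{\alpha,i}\tilde t^\alpha_i\frac{\p\cH}{\p t^\alpha_i}+\e\frac{\p\cH}{\p\e}\in\CC .
\eeq
The two constants come from $\M_{1,1}$, and their values will not be needed.

We also recall from~\cite{KMZ} that, for $R(\psi)=\exp\sum_{d\geq1}R_d\psi^d$ and the forgetful maps $\pi_l:\M_{g,n+l}\to\M_{g,n}$,
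\beq\label{kappa}
\sum_{l\geq0}\frac1{l!}\,\pi_{l*}\prod_{i=1}^l\psi_{n+i}\bigl(1-R(\psi_{n+i})\bigr)=e^{-\sum_dR_d\kappa_d}.
\eeq
This remains true with a monomial in $\psi_1,\dots,\psi_n$ inserted on both sides.

For a Laurent series $f=\sum f_k\zeta^k$ define
\[
\langle f\rangle(\psi):=\sum_k(2k+1)!!\,f_{2k+1}\,\psi^k,
\]
where $(-1)!!=1$, $(-3)!!=-1$, and so on. Then $\langle\zeta^{-1}\p_\zeta f\rangle=\psi^{-1}\langle f\rangle$. Let $Z_{\rm WK}(\bt;\e)$ be the partition function of $\psi$-class intersection numbers. For each $N$th root of unity~$\omega$, set $\e_\omega=\e\sqrt N/\omega$ and
\[
\tau_\omega(f):=Z_{\rm WK}\bigl(\e_\omega\langle f\rangle+\psi(1-\rho_1(\psi));\e_\omega\bigr)\in\CC[f_1,f_2,\dots][[\e]],\qquad f=\sum_{k\geq1}f_k\zeta^k .
\]
By the Witten--Kontsevich theorem~\cite{W,K}, this is a KP tau-function in the times~$f_k$.

The weight $\e^{2g_v-2}N^{g_v}$ of a vertex, times the indicator of the congruence at that vertex, equals
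\[
\sum_\omega\e_\omega^{2g_v-2+n_v}\prod_{h\in v}\frac{\omega^{\alpha(h)}}{\e\sqrt N}.
\]
So \eqref{graph}, \eqref{kappa} and Wick's formula give
\beq\label{giv}
e^{\cH}=\exp\biggl(\frac12\sum_{\omega,\omega'}\sum_{k,l\geq1}G^{\omega\omega'}_{kl}\frac{\p^2}{\p f^\omega_k\p f^{\omega'}_l}\biggr)\prod_\omega\tau_\omega(f^\omega)
\quad\text{at}\quad\langle f^\omega\rangle=\sum_\alpha\frac{\omega^\alpha\rho_\alpha(\psi)\,t^\alpha(\psi)}{\e\sqrt N}.
\eeq
Here $G^{\omega\omega'}=\sum G^{\omega\omega'}_{kl}\zeta^k\zeta'^l$ may be any power series whose brackets in both variables are
\beq\label{GG}
\langle\langle G^{\omega\omega'}\rangle\rangle=\frac1N\sum_\alpha(\omega/\omega')^\alpha E_\alpha(\psi,\psi').
\eeq

\subsection{Self-similar tau-functions}
We use the following standard facts about series $\tau(\bs)$ with $\tau({\bf 0})=1$ over a field of characteristic zero~\cite{HB,TT}.

First, $\tau$ is a KP tau-function if and only if
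\beq\label{HM}
\sum_{\rm cyc}(y_1-y_2)\,\tau\bigl(\bs-[y_1^{-1}]-[y_2^{-1}]\bigr)\,\tau\bigl(\bs-[y_3^{-1}]\bigr)=0,
\eeq
where the sum is over cyclic permutations of $1,2,3$. In this case \eqref{HM} also holds with the opposite shifts, and the coefficients of~$\tau$ in the Schur basis satisfy Giambelli's formula.

Second, let $\Psi=e^{\sum s_ky^k}\tau(\bs-[y^{-1}])/\tau(\bs)$ be the wave function, and let $W$ be the span of the series $\p_{s_1}^n\Psi|_{\bs={\bf 0}}$, $n\geq0$. Then $\tau\mapsto W$ is a bijection from tau-functions to spaces with a basis $\Phi_q=y^{q-1}(1+O(y^{-1}))$, $q\geq1$. Its inverse is given by $\tau(-\sum_p[y_p^{-1}])=\det\Phi_q(y_p)/\det y_p^{q-1}$. If $y^rW\subset W$, then $\tau$ solves the $r$th GD hierarchy, its Lax operator satisfies $L\Psi=y^r\Psi$, and each $\p_{s_{kr}}\log\tau$ is constant.

\begin{lemma}\label{ss}
Let $\hat\tau$ be a self-similar KP tau-function with $\hat\tau({\bf 0})=1$, and put $\hat\phi(y)=\hat\tau(-[y^{-1}])$. Then its wave function at $s_2=s_3=\dots=0$ is $e^{s_1y}\hat\phi((1-s_1)y)$, and $\hat\tau$ is given by~\eqref{tau} with $\hat\phi$ in place of~$\phi$.
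\end{lemma}
\begin{proof}
Equation~\eqref{sim} integrates to
\[
\hat\tau(s_1+s_1',s_2',s_3',\dots)=(1-s_1)^\Delta\,\hat\tau\Bigl(\frac{s_1'}{1-s_1},\frac{s_2'}{(1-s_1)^2},\dots\Bigr).
\]
Taking $\bs'=-[y^{-1}]$ gives the first claim. It follows that $W$ is spanned by the series $e^yy^n\p_y^n(e^{-y}\hat\phi)$, or equivalently by the series $(y-y\p_y)^n\hat\phi$.
\end{proof}

\begin{lemma}\label{cont}
Let $e_0,\dots,e_N$ be the standard basis vectors and $\p:=\frac1r\sum_jm_j\p_{\nu_j}$. Then
\beq\label{contig}
y\,\phi(\nu+e_j;y)=(y-y\p_y+\vartheta_j)\,\phi(\nu;y),\qquad \p\phi=0 .
\eeq
\end{lemma}
\begin{proof}
We have $\gamma_{\theta+1}(u)=(1+\theta u)\gamma_\theta(u)$. So $\nu\mapsto\nu+e_j$ multiplies the left side of~\eqref{phi} by $1+(\vartheta_j+|\nu|+\frac12)u$. For $\theta=|\nu|+\frac12-n$, this factor sends $u^n\gamma_\theta$ to $u^n\gamma_{\theta+1}+(\vartheta_j+n)u^{n+1}\gamma_\theta$. Hence
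\beq\label{rec}
\phi_{n+1}(\nu+e_j)-\phi_{n+1}(\nu)=(\vartheta_j+n)\,\phi_n(\nu),
\eeq
which is the first identity.

From $B_{d+1}'=(d+1)B_d$ we get $\p_\theta\gamma_\theta=((\theta-\frac12)u-u^2\p_u)\gamma_\theta$. Therefore $\p-|\nu|u+u^2\p_u$ annihilates the left side of~\eqref{phi}, and also each $u^n\gamma_{|\nu|+1/2-n}(u)$. This forces $\p\phi_n=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{s3}

We begin with some preparations on the Riemann sphere. Put $\sigma=r/a$ and $K=\sigma-1=Nb/a$, so that $\e^2=r\hbar^2/K$. Define
\[
V(z)=\frac{z(z^N-\sigma)}{z^N-1},\qquad \Theta=\frac1rV(z)\p_z,\qquad \xi_\alpha(z)=\frac{z^\alpha}{z^N-1}.
\]
Near $z=\infty$ we use the coordinate $\lambda=z(1-\sigma z^{-N})^{b/r}$, for which $\lambda\p_\lambda=V\p_z$.

\begin{lemma}\label{curve}
We have
\begin{align}
\frac{V(z)-V(w)}{z-w}&=1+K\sum_\alpha\xi_\alpha(z)\,\xi_{\ba}(w),\label{V}\\
\xi_{\ba}(z)&=\sum_{k\geq1,\ k\equiv\alpha}\frac{C_k}k\,(r\lambda)^{-k},\label{xi}\\
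X^\alpha=\sum_{j=0}^Nx_j\,\xi_{\ba}(z_j),&\qquad K\sum_\alpha X^\alpha X^{\ba}=\sum_{j=0}^N\frac{r\,x_j^2}{m_j}-|x|^2.\label{XX}
\end{align}
\end{lemma}
\begin{proof}
Identity~\eqref{V} follows by direct calculation from $V=z-Kz/(z^N-1)$.

The coefficient of $\lambda^{-k}$ in $\xi_{\ba}$ is the coefficient of $z^{-1}$ in
\[
\lambda^k\xi_{\ba}/V=z^{k+\ba-N-1}(1-\sigma z^{-N})^{kb/r-1}.
\]
It vanishes unless $k\equiv\alpha$, and then equals $(-\sigma)^\ell\binom{kb/r-1}\ell=C_k/(kr^k)$.

The first formula in~\eqref{XX} restates the definition of~$X^\alpha$. The second follows from~\eqref{V}, since $V(z_j)=0$ and $V'(z_j)=r/m_j$.
\end{proof}

Near a root of unity $\omega$ we write $z=\omega\,\eta(\zeta)$, where $\eta=1+\eta_1\zeta+\cdots$ is determined by $\zeta\,d\zeta=-r\,dz/V$. Then $\Theta=-\zeta^{-1}\p_\zeta$ and $\eta_1^2=b/(ar)$. We choose the sign so that $\hbar=\e\sqrt N\eta_1$.

\begin{lemma}\label{beta}
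We have $\psi\,\langle\xi_\alpha(\omega\eta(\zeta))\rangle=\omega^\alpha\rho_\alpha(\psi)/(N\eta_1)$.
\end{lemma}
\begin{proof}
It suffices to take $\omega=1$. The two sides are power series with the same constant term. After multiplication by~$\eta_1$ their coefficients are rational in $a,b$, so we may assume $a,b,\eta_1>0$. By Laplace's method, the left side is then the asymptotic expansion, as $\psi\to0^+$, of
\[
\frac1{\sqrt{2\pi\psi}}\int_{\mathbb R}e^{-\zeta^2/2\psi}\,\xi_\alpha\,\zeta\,d\zeta=\frac r{\sqrt{2\pi\psi}}\int_0^{\sigma^{1/N}}z^{a/\psi}\Bigl(\frac{\sigma-z^N}{\sigma-1}\Bigr)^{b/\psi}\frac{z^{\alpha-1}dz}{\sigma-z^N}.
\]
This is a Beta integral. For certain constants $c,c'$ it equals
\[
c\,e^{c'/\psi}\,\psi^{-1/2}\;\Gamma\Bigl(\frac a{N\psi}+\frac\alpha N\Bigr)\,\Gamma\Bigl(\frac b\psi\Bigr)\Big/\,\Gamma\Bigl(\frac r{N\psi}+\frac\alpha N\Bigr).
\]
By Stirling's formula the power series in question is a constant multiple of~$\rho_\alpha$.
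\end{proof}

For $w^N\neq1$, define a vector ${\bf v}(w)$ and a difference operator $D_w$ by
\[
v^\alpha_i(w)=\Theta^i\xi_{\ba}(w),\qquad D_wh(\bt)=h\bigl(\bt+\hbar{\bf v}(w)\bigr)-h(\bt).
\]
By dimension counting, $D_wD_{w'}\cH$ is a power series in $\hbar,t^\alpha_0,t^\alpha_1$ without constant term. Its coefficients are polynomials in the remaining $t_i^\alpha$ and in ${\bf v}(w),{\bf v}(w')$.

\begin{prop}\label{fay}
The following Fay identity holds:
\beq\label{Fay}
\sum_{\rm cyc}(w_1-w_2)\exp\bigl(D_{w_1}D_{w_2}\cH\bigr)=0 .
\eeq
\end{prop}
\begin{proof}
Take
\[
G^{\omega\omega'}(\zeta,\zeta')=\log\bigl(\omega\eta(\zeta)-\omega'\eta(\zeta')\bigr)-\delta_{\omega,\omega'}\log(\zeta-\zeta'),
\]
which is holomorphic at the origin. Identity~\eqref{V} says that
\beq\label{log}
(\Theta_z+\Theta_w)\log(z-w)=\frac1r+N\eta_1^2\sum_\alpha\xi_\alpha(z)\xi_{\ba}(w).
\eeq
Also $(\Theta+\Theta')\log(\zeta-\zeta')=1/(\zeta\zeta')$, and $\langle\Theta f\rangle=-\psi^{-1}\langle f\rangle$. Taking brackets in both variables and using Lemma~\ref{beta}, we obtain~\eqref{GG}. So \eqref{giv} holds with this~$G$.

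Taking the bracket of~\eqref{log} in $z$ only, we obtain
\[
\bigl\langle-\log(w-\omega\eta(\zeta))\bigr\rangle=\eta_1\sum_\alpha\omega^\alpha\rho_\alpha(\psi)\,(1-\psi\Theta)^{-1}\xi_{\ba}(w).
\]
Thus in~\eqref{giv} the shift $\bt\mapsto\bt+\hbar{\bf v}(w)$ is realized by
\beq\label{shift}
f^\omega(\zeta)\mapsto f^\omega(\zeta)-\log\frac{w-\omega\eta(\zeta)}{w-\omega}.
\eeq

Let $A^\omega_{mn}$ be the coefficient of the hook Schur function $s_{(m|n)}$ in $\tau_\omega/\tau_\omega(0)$, and put $A^\omega(p,q)=\sum(-1)^nA^\omega_{mn}p^{-m-1}q^{-n-1}$. This series is divisible by~$\e$, and is a finite sum modulo each power of~$\e$. Giambelli's formula and the identity
\[
\sum_{m,n\geq0}(-1)^ns_{(m|n)}p^mq^n=\frac{e^{f(p)-f(q)}-1}{p-q}
\]
give
\[
\frac{\tau_\omega(f)}{\tau_\omega(0)}=\sum_{n\geq0}\frac1{n!}\oint\det\Bigl(\frac1{p_i-q_k}\Bigr)_{i,k=1}^n\prod_{i=1}^nA^\omega(p_i,q_i)\,e^{f(p_i)-f(q_i)}\frac{dp_i\,dq_i}{(2\pi\sqrt{-1})^2}.
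\]
The contours are small circles with $|q_i|=2|p_i|$. The term $-1/(p-q)$ could be omitted because it integrates to zero against $p^{-m-1}q^{-n-1}$.

Multiply these formulas over~$\omega$. Each pair $(p_i,q_i)$ then carries a label~$\omega_i$, and we put $P_i=\omega_i\eta(p_i)$, $Q_i=\omega_i\eta(q_i)$. The operator in~\eqref{giv} multiplies the integrand by $\exp(\frac12\sum\pm G)$. This sum is over all ordered pairs taken from the $2n$ points, with a minus sign for the pairs consisting of a $p$ and a~$q$. The terms of $G$ that are constant in one argument cancel in it. By Cauchy's determinant formula, the right side of~\eqref{giv} becomes $\prod_\omega\tau_\omega(0)$ times
\beq\label{fred}
\sum_{n\geq0}\frac1{n!}\sum_{\omega_1,\dots,\omega_n}\oint\det\Bigl(\frac1{P_i-Q_k}\Bigr)_{i,k=1}^n\prod_{i=1}^nd\mu^{\omega_i}(p_i,q_i),
\eeq
where
\[
d\mu^\omega(p,q)=\omega\sqrt{\eta'(p)\eta'(q)}\;A^\omega(p,q)\,e^{f^\omega(p)-f^\omega(q)}\frac{dp\,dq}{(2\pi\sqrt{-1})^2}.
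\]
The shift~\eqref{shift} multiplies $d\mu^\omega$ by $(w-Q)/(w-P)$.

Now replace the measures $d\mu^\omega$ by Riemann sums. Then \eqref{fred} takes the form $\det(\delta_{ik}+\mu_i/(P_i-Q_k))$. This is a multi-soliton tau-function of the KP hierarchy, and multiplying each $\mu_i$ by $(w-Q_i)/(w-P_i)$ is the shift of its times by~$[w^{-1}]$. So it satisfies~\eqref{HM} with positive shifts. Passing to the limit in each order of~$\e$, we find for $Z=e^{\cH}$ that
\[
\sum_{\rm cyc}(w_1-w_2)\,Z\bigl(\bt+\hbar{\bf v}(w_1)+\hbar{\bf v}(w_2)\bigr)\,Z\bigl(\bt+\hbar{\bf v}(w_3)\bigr)=0 .
\]
Dividing by $Z(\bt)^{-1}\prod_iZ(\bt+\hbar{\bf v}(w_i))$ gives~\eqref{Fay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $X^\alpha(x^*)=-r\delta_{\alpha\equiv1}$ and $C_1=r$, so
\beq\label{base}
t^\alpha(\psi)\big|_{x=x^*,\,\bT={\bf 0}}=\delta_{\alpha\equiv1}\,\frac{\psi^2}{r+\psi}.
\eeq
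As this is $O(\psi^2)$, the substitution~\eqref{t} makes sense both in $\cH$ and in~\eqref{Fay}. Let $F$ be the left side of~\eqref{mainid}. Put $\nu=x/\hbar$, $s_k=\hbar^{k-1}T_k$ and $y=r\lambda/\hbar$. The linear forms $X^\alpha$ vanish at $x=(m_0,\dots,m_N)$, hence $\p F=0$ for the operator $\p$ of Lemma~\ref{cont}.

\smallskip
{\it Step 1: self-similarity.} Under~\eqref{t}, the vector field $\sum k\wT_k\p_{T_k}$ becomes $-r\sum\tilde t^\alpha_{i+1}\p_{t_i^\alpha}$. It sends $A$ to $\frac K2\sum_\alpha(X^\alpha X^{\ba}-t_0^\alpha t_0^{\ba})$. So the string equation and~\eqref{XX} give
\beq\label{Delta}
\sum_kk\,\wT_k\frac{\p F}{\p T_k}=\Delta,\qquad\Delta=\frac12\Bigl(\sum_j\frac{r\nu_j^2}{m_j}-|\nu|^2\Bigr)+\Delta_0,\quad\Delta_0\in\CC .
\eeq
Let $\nabla_j=e^{\hbar\p_{x_j}}-1$. This is $\p_{x_j}$ times an invertible operator. We record that
\beq\label{dDelta}
\p_{T_1}F|_{\bT={\bf 0}}=-\Delta,\qquad\nabla_j\Delta=\vartheta_j,\qquad\p\Delta=0 .
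\eeq

\smallskip
{\it Step 2: three specializations of the Fay identity.} Let $\nabla_\lambda$ be the difference operator of the shift $\bs\mapsto\bs-[y^{-1}]$, that is, of $T_k\mapsto T_k-\hbar(r\lambda)^{-k}/k$. By~\eqref{xi}, it acts on functions of $\bt(x,\bT)$ as $D_{z(\lambda)}$. Since $V(z_j)=0$, formula~\eqref{XX} shows that $\nabla_j$ acts as~$D_{z_j}$. Moreover,
\[
\frac{\nabla_\lambda\nabla_\mu A}{\hbar^2}=\log\frac{z(\lambda)-z(\mu)}{\lambda-\mu},\qquad\frac{\nabla_\lambda\nabla_jA}{\hbar^2}=\log\frac{z(\lambda)-z_j}\lambda,\qquad\nabla_i\nabla_jA=0 .
\]
Indeed, in the first two identities both sides are power series in $\lambda^{-1},\mu^{-1}$ without constant term. By \eqref{V} and~\eqref{xi} they have the same image under $\lambda\p_\lambda+\mu\p_\mu$.

In~\eqref{Fay}, take three, two or one of the points near~$\infty$, and the others among the~$z_j$. We obtain
\begin{gather}
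\sum_{\rm cyc}(\lambda_1-\lambda_2)\,e^{\nabla_{\lambda_1}\nabla_{\lambda_2}F}=0,\label{F1}\\
(\lambda-\mu)\,e^{\nabla_\lambda\nabla_\mu F}=\lambda\,e^{\nabla_\lambda\nabla_jF}-\mu\,e^{\nabla_\mu\nabla_jF},\label{F2}\\
(z_j-z_i)\,e^{\nabla_i\nabla_jF}=\lambda\,e^{\nabla_\lambda\nabla_iF}-\lambda\,e^{\nabla_\lambda\nabla_jF}.\label{F3}
\end{gather}

\smallskip
{\it Step 3: the dependence on $\bT$.} By \eqref{Delta} and~\eqref{F1}, $\hat\tau=\exp(F-F|_{\bT={\bf 0}})$ is a self-similar KP tau-function. Let $\hat\phi=\hat\tau(-[y^{-1}])=\sum\hat\phi_ny^{-n}$. Since $\nabla_\mu=-\frac\hbar{r\mu}\p_{T_1}+O(\mu^{-2})$, the coefficient of $\mu^0$ in~\eqref{F2} gives
\[
y\,e^{\nabla_\lambda\nabla_jF}=y+\p_{T_1}\nabla_\lambda F-\p_{T_1}\nabla_jF .
\]
Set $\bT={\bf 0}$. By Lemma~\ref{ss} and~\eqref{dDelta}, the right side is $y-y\p_y\log\hat\phi+\vartheta_j$. Thus $\hat\phi$ satisfies both equations~\eqref{contig}, as does~$\phi$.

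Suppose that $\hat\phi\neq\phi$. Put $\chi_n=\hat\phi_n-\phi_n$, and let $n\geq1$ be minimal with $\chi_n\neq0$. By~\eqref{rec}, $\nabla_j\chi_n=0$ for all~$j$, so $\chi_n$ does not depend on~$x$. Next, $\nabla_j\chi_{n+1}=(\vartheta_j+n)\chi_n$, so $\chi_{n+1}-(\Delta+n|\nu|)\chi_n$ does not depend on~$x$ either. Applying $\p$ and using $\p|\nu|=1$, we get $n\chi_n=0$, a contradiction. Hence $\hat\phi=\phi$, and $\hat\tau=\tau(\nu;\bs)$ by Lemma~\ref{ss}.

\smallskip
{\it Step 4: the constant term.} It remains to prove that
\[
Y:=F|_{\bT={\bf 0}}-B=\sum_{g\geq0}\hbar^{2g-2}Y_g(x)
\]
vanishes. For $i<j$, the coefficient of $\lambda^0$ in~\eqref{F3} and formula~\eqref{dDelta} give
\[
\nabla_i\nabla_jF|_{\bT={\bf 0}}=\log\frac{\hbar(\vartheta_i-\vartheta_j)}{r(z_j-z_i)}=\log\frac{(x_i+\hbar/2)/m_i-(x_j+\hbar/2)/m_j}{z_j-z_i}.
\]
The series $B$ satisfies the same equation. Indeed, $\nabla_i\nabla_j$ kills all terms of~\eqref{B} except the one indexed by $(i,j)$, on which it acts as
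\[
-\frac{\hbar^2}{m_im_j}\,S(\hbar\p_u/m_i)\,S(\hbar\p_u/m_j)\,e^{\frac\hbar2(\frac1{m_i}-\frac1{m_j})\p_u}\,\p_u^2 .
\]
So $\p_{x_i}\p_{x_j}Y=0$ for $i\neq j$. Since also $\p Y=0$, all second derivatives of $Y$ vanish, and each $Y_g$ is an affine function of~$x$.

The $\tilde t^\alpha_i$ are linear in $(x,\wT)$, and $A$ is homogeneous quadratic. Hence the dilaton equation and~\eqref{dDelta} give, modulo complex constants,
\[
\Bigl(\sum_jx_j\p_{x_j}+\hbar\p_\hbar\Bigr)F|_{\bT={\bf 0}}=-\Delta=-\frac1{2\hbar^2}\sum_{i<j}m_im_j\Bigl(\frac{x_i}{m_i}-\frac{x_j}{m_j}\Bigr)^2 .
\]
By~\eqref{B}, the same holds for~$B$. Thus $(\sum x_j\p_{x_j}+2g-2)Y_g$ is zero for $g\neq1$ and is constant for $g=1$. As $Y_g$ is affine, this means that $Y_g=0$ for $g\neq1$ and that $Y_1$ is constant.

Finally, at $x=x^*$ the genus one part of $B$ is a sum of multiples of $\log1$. The genus one part of $\cH$ vanishes at~\eqref{base} for dimension reasons. So $Y_1=0$, which completes the proof.
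\end{proof}

\begin{proof}[Proof of Corollary~\ref{GD}]
The proof above shows that $\tau(\nu;\bs)$ is self-similar for $\nu=x/\hbar$. By polynomiality it is self-similar for all~$\nu$. Let ${\bf m}=(m_0,\dots,m_N)$. We have $\phi(\nu+{\bf m};y)=\phi(\nu;y)$ because $\p\phi=0$. Applying the first equation in~\eqref{contig} $r$ times, we get
\[
y^r\,e^{-y}\phi=\prod_{j=0}^N\prod_{l=0}^{m_j-1}\Bigl(\vartheta_j+\frac{rl}{m_j}-y\p_y\Bigr)\bigl(e^{-y}\phi\bigr).
\]
Hence $y^r\phi\in W$. Since $y^r(y-y\p_y)=(y-y\p_y+r)y^r$, it follows that $y^rW\subset W$. The constants $\p_{s_{kr}}\log\tau$ vanish by~\eqref{sim}. By Lemma~\ref{ss}, the last display also shows that the initial Lax operator is~\eqref{L}.

We have $(1-s_1)^k\p_{s_1}^k=\prod_{l=0}^{k-1}((1-s_1)\p_{s_1}+l)$. So the operators~\eqref{Lini} are exactly the operators $(1-s_1)^{-r}\prod_{i=1}^r((1-s_1)\p_{s_1}+c_i)$ with $\sum c_i=r(r-1)/2$, and \eqref{L} is one of them. For $a=b=1$, the tuple $(\vartheta_j)$ runs through all $r$-tuples with this sum, which proves~(ii).

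For~(i), two of the three weights have the same sign. A common rescaling turns these two into $-1/a$ and $-1/b$ with $a,b$ positive integers.
\end{proof}

\section{ELSV-like formula for the generalized BGW correlators}\label{s4}

\begin{proof}[Proof of Proposition~\ref{elsv}]
The substitution~\eqref{t} can be written as
\[
t^\alpha(\psi)=\delta_{\alpha\equiv1}\,\psi\Bigl(1-\frac1{1+\psi/r}\Bigr)+X^\alpha(x-x^*)-\sum_{k\equiv\alpha}\frac{C_kT_k}{1+k\psi/r}.
\]
The marked points carrying the first summand have type~$1$, so the class~\eqref{graph} is pulled back along the map that forgets them. By~\eqref{kappa}, forgetting them produces the factor~$\mathcal K$.

Apply $\p_{T_{k_1}}\cdots\p_{T_{k_n}}$ to~\eqref{mainid} at $\bT={\bf 0}$, take the coefficient of $\hbar^{2g-2}$, and keep the part of degree $d$ in $x-x^*$. On the right we get $P_g(k_1,\dots,k_n;x-x^*)$, because $P_g$ is homogeneous of degree~$d$. On the left, $A$ does not contribute: it is affine in~$x$ and occurs only for $g=0$, where $d\geq2$. What remains is the right side of~\eqref{elsv1} evaluated at $x-x^*$. This proves~\eqref{elsv1}.

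Formula~\eqref{elsv2} is the coefficient of $\hbar^{2g-2}$ in~\eqref{mainid} at $x=x^*$, $\bT={\bf 0}$, since $\p_u^{2g-2}\log u=-(2g-3)!\,u^{2-2g}$.
\end{proof}

For $N=1$, formula~\eqref{elsv2} reads
\[
\int_{\M_g}\Lambda\Bigl(-\frac1a\Bigr)\Lambda\Bigl(-\frac1b\Bigr)\Lambda\Bigl(\frac1{a+b}\Bigr)\,\mathcal K=\frac{(2g-3)!\,(ab)^g}{(a+b)^{3g-3}}\;[u^{2g}]\frac1{S(u/a)S(u/b)} .
\]
At $a=b=1$ this is the Bernoulli number identity of~\cite[Proposition~1]{YZ}. Multiplying by $(a+b)^{3g-3}$ and letting $b\to-a$, we get
\[
\int_{\M_g}\Lambda(-1)\,e^{-\sum_j\kappa_j/j}=\frac{B_{2g}}{2g(2g-2)},
\]
which is the Harer--Zagier formula in the form given in~\cite{GLN}.

\appendix
\section{Necessity of the Calabi--Yau condition}\label{app}

\begin{proof}[Proof of Theorem~\ref{conv}]
The classes in the statement are exactly the classes
\[
\Omega_{r,K}=\Lambda\Bigl(-\frac{1+K}r\Bigr)\Lambda\Bigl(-\frac{1+K}{rK}\Bigr)\Lambda\Bigl(\frac1r\Bigr),\qquad r,K\in\CC^* .
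\]
For $K\neq-1$ this is~\eqref{Omega} with $N=1$, $a=r/(1+K)$ and $b=r-a$, so Theorem~\ref{main} gives a BGW correspondence. For fixed~$r$, the data $\Omega_{r,K}$, $C_k$, $A(x^*,\bT)$, $\e^2$ and $V$ are Laurent polynomials in~$K$, coefficient by coefficient. So the correspondence and the identity~\eqref{Fay} extend to $K=-1$ by continuity.

Conversely, suppose that $\Omega'$ admits a BGW correspondence. Define $\nabla_\lambda$ as in Section~\ref{s3}, and put
\[
\xi(\lambda)=\sum_{k\geq1}\frac{C_k}k(r\lambda)^{-k},\qquad Q(\lambda,\mu)=\frac{\nabla_\lambda\nabla_\mu A}{\hbar^2}.
\]
Self-similarity and the string equation show that $\sum k\wT_k\p_{T_k}A+Kt_0^2/2$ is constant. Hence
\beq\label{Q}
(\lambda\p_\lambda+\mu\p_\mu)Q=K\,\xi(\lambda)\xi(\mu).
\eeq

The KP hierarchy gives~\eqref{F1} for $F=A/\hbar^2+\cH'$. At $\bT={\bf 0}$ we have $\nabla_\lambda\nabla_\mu\cH'=O(\hbar)$. So the coefficient of $\hbar^0\lambda_3^0$ in~\eqref{F1} shows that
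\[
(\lambda-\mu)e^{Q(\lambda,\mu)}=z(\lambda)-z(\mu)
\]
for some series $z=\lambda+O(1)$. Fix its additive constant by requiring $\xi=(z-1)^{-1}+O(z^{-3})$, and write $\lambda\p_\lambda=V(z)\p_z$. Then \eqref{Q} becomes
\[
\frac{V(z)-V(w)}{z-w}=1+K\,\xi(z)\xi(w).
\]
On the left, the coefficient of $(z-1)^{-i}(w-1)^{-j}$, $i,j\geq1$, depends only on $i+j$. Comparing $(i,j)=(n+1,1)$ with $(n,2)$ gives $\xi=(z-1)^{-1}$. It follows that $V=z-1+v-K/(z-1)$ for some $v\in\CC$.

The rescaling $\hbar\mapsto c\hbar$, $T_k\mapsto c^{1-k}T_k$ preserves the times $s_k$ and the form of the hypothesis. It replaces $(v,K)$ by $(cv,c^2K)$. Choosing $c$ with $c^2K+cv=1$, we may assume that $v=1-K$. Now $V$ and $\xi$ are those of Section~\ref{s3} for $N=1$ and $\sigma=1+K$. So \eqref{F1} says that $\cH'$ satisfies~\eqref{Fay} at the point~\eqref{base}. The free energy $\cH$ of $\Omega_{r,K}$ satisfies the same identity.

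Suppose that $\Omega'\neq\Omega_{r,K}$. Let $g\geq1$ be the least index for which the coefficients of $\ch_{2g-1}(\mathbb E)$ in their logarithms differ, and let $\theta\neq0$ be the difference. Recall that $\ch_{2j-1}(\mathbb E)=0$ in genus less than~$j$~\cite{Mum}. So $\cH'$ and $\cH$ agree in genus less than~$g$. In genus $g$ the two classes differ by $\theta\,\ch_{2g-1}(\mathbb E)$ plus terms of higher degree.

Subtract the two Fay identities and take the coefficient of~$\hbar^{2g}$. With $\xi_{(p)}=1/(w_p-1)$, we get
\beq\label{lin}
\sum_{\rm cyc}\bigl(\xi_{(1)}^{-1}-\xi_{(2)}^{-1}\bigr)\sum_{i+j\leq g}h_{ij}\,\Theta^i\xi_{(1)}\,\Theta^j\xi_{(2)}=0 .
\eeq
Here $h_{ij}$ are the second derivatives at~\eqref{base} of the genus $g$ part of $\cH'-\cH$. By dimension counting they vanish for $i+j>g$, while
\[
h_{g0}=\theta\int_{\M_{g,2}}\ch_{2g-1}(\mathbb E)\,\psi_1^g=\theta\int_{\M_{g,1}}\ch_{2g-1}(\mathbb E)\,\psi_1^{g-1}.
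\]
The last integral is a non-zero multiple of $B_{2g}$~\cite{Fa}, so $h_{g0}\neq0$.

On the other hand, $\Theta^i\xi$ is a polynomial in $\xi$ of degree exactly $2i+1$, since $K\neq0$. So the inner sum in~\eqref{lin} has degree $2g+2$, and its top-degree part involves only odd powers of each variable. The coefficient of $\xi_{(1)}^{2g}\xi_{(2)}$ in~\eqref{lin} is therefore a non-zero multiple of~$h_{g0}$. This contradiction shows that $\Omega'=\Omega_{r,K}$.
\end{proof}

\end{document}
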